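# Existence and Radial Stability of Compact Objects of Non-minimally Coupled Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a pressureless dark matter fluid coupled to the Einstein tensor, we classify the regular, static, spherically symmetric bodies and study their radial stability analytically. The static field equations map exactly onto those of a general relativistic polytrope of index one. The map shows that the density must vanish at the boundary, so the ultra-compact objects previously found numerically are only the cores of the actual solutions. We prove that exactly one horizonless body exists for each central density $\rho_0$ below the critical value $\rho_c$, and that it has light rings for $\rho_0\ge0.95\,\rho_c$. We then derive the pulsation equation. The solutions with $\rho_0\le\rho_c/4$, a range previously excluded, are radially stable, whereas every solution with a light ring is unstable.

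## 1 Introduction

Cosmological observations indicate that most of the matter in the Universe is cold Dark Matter (DM) [1]. Having no pressure, it is not expected to form static compact bodies in General Relativity. This can change if the DM fluid is non-minimally coupled (NMC) to the curvature, a possibility explored in cosmology [2, 3] and, at the Newtonian level, in galactic halos [4].

The strong-field regime was addressed by Benetti, Lapi, Silveravalle and Liberati [5], who coupled a dust to the Einstein tensor and integrated the static equations numerically. They cut each solution where the effective radial pressure vanishes and attached a Schwarzschild exterior. This gave horizonless objects for central densities between $\rho_c/4$ and a critical value $\rho_c$, with light rings above about $0.85\,\rho_c$. They argued that lower densities cannot sustain a stable solution, but did not study perturbations.

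Subsequent papers by these authors concern cosmology [6]. For a different coupling, to the Ricci scalar, static solutions were found in [7], and thin-shell objects in [8], where stability was examined with the interior held fixed. Stable pressureless stars are also known in Eddington-inspired gravity [9], which can be rewritten as General Relativity with a modified equation of state [10]. To our knowledge, neither the global existence nor the stability of the objects of [5] has been established.

In this work we address both questions in the same theory, and prove the following.

1. The regular, static, spherical bodies form one family, with exactly one member for each $0<\rho_0<\rho_c$. Their density vanishes at the boundary. The truncated configurations of [5] do not satisfy the field equations at their surface.
2. There are at least two light rings for $\rho_0\ge0.95\,\rho_c$.
3. The solutions are linearly stable under radial perturbations for $\rho_0\le\rho_c/4$, and unstable for $\rho_0\ge3\rho_c/5$.
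4. Every solution with a light ring, that is every ultra-compact object (NMC-UCO), is unstable.

Our main tool is a correspondence with Tooper's polytropes [11]. Their stability has been studied with Chandrasekhar's equation [12] and with the mass curve, numerically and within their causal range [13, 14], which here means $\rho_0\le\rho_c/3$. The rigorous results on instability at large central redshift [15, 16] assume an asymptotically linear equation of state. Neither covers the NMC-UCOs, and the correspondence does not preserve the dynamics, so the pulsation equation and the estimates have to be derived anew.

The paper is organized as follows: in section 2 we present the model and the correspondence; in section 3 we construct the solutions; in section 4 we study their light rings; in section 5 we analyze their stability; in section 6 we discuss the results and their limits.

## 2 Non-minimally coupled Dark Matter

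Let $L$ be the coupling length. We set $c=8\pi G=L=1$, so that densities are measured in units of $\rho_c=c^2/8\pi GL^2$. With the sign of the coupling adopted in [5], the action is
$$
I=\int d^4x\,\sqrt{-g}\,\Big[\tfrac12\mathcal R-\rho-G_{\mu\nu}T^{\mu\nu}\Big],\qquad T^{\mu\nu}=\rho\,u^\mu u^\nu . \tag{2.1}
$$
Varying the metric with the rule $\delta T^{\mu\nu}=\frac12T^{\mu\nu}(u^\alpha u^\beta-g^{\alpha\beta})\delta g_{\alpha\beta}$ gives the field equations of [5],
$$
\begin{aligned}
G^{\mu\nu}=T^{\mu\nu}-\Big[&(G^{\mu\nu}+g^{\mu\nu}\Box-\nabla^\mu\nabla^\nu)T-\Box T^{\mu\nu}+2\nabla_\alpha\nabla^{(\mu}T^{\nu)\alpha}\\
&-g^{\mu\nu}\nabla_\alpha\nabla_\beta T^{\alpha\beta}-\tfrac12\mathcal R\,(T^{\mu\nu}-g^{\mu\nu}T)+u^\mu u^\nu\mathcal R_{\alpha\beta}T^{\alpha\beta}\Big].
\end{aligned}\tag{2.2}
$$

This rule amounts to holding the current $J^\mu=\sqrt{-g}\,\rho u^\mu$ fixed, as in the variational treatment of fluids [3, 17]. Put $\pi_\mu=\delta I/\delta J^\mu$. When (2.2) holds, invariance under diffeomorphisms gives
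$$
J^\mu(\partial_\mu\pi_\nu-\partial_\nu\pi_\mu)+\pi_\nu\,\partial_\mu J^\mu=0. \tag{2.3}
$$
The matter terms are homogeneous of degree one in $J^\mu$, so $u^\nu\pi_\nu=-(1+G_{\mu\nu}u^\mu u^\nu)$. This is nonzero on the solutions considered below. Contracting (2.3) with $u^\nu$ then yields $\partial_\mu J^\mu=0$. Thus the rest mass is conserved even though $T^{\mu\nu}$ is not, and the remainder of (2.3) is the Euler equation.

### 2.1 Static equations and the equivalent polytrope

Consider a fluid at rest in any static metric $-N^2dt^2+h_{ij}dx^idx^j$. Then $G_{\mu\nu}u^\mu u^\nu={}^{(3)}\mathcal R/2$, and $\rho=J^0/\sqrt h$ is independent of $N$. Define
$$
F=N(1-\rho),\qquad \varepsilon=\frac{\rho}{1-\rho}. \tag{2.4}
$$
Up to a boundary term, the action becomes
$$
I=\int dt\,d^3x\,\sqrt h\;F\Big[\tfrac12{}^{(3)}\mathcal R-\varepsilon(\rho)\Big]. \tag{2.5}
$$
The mixed components of (2.2) vanish by time reversal. The others follow by varying $F$ and $h_{ij}$:
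$$
{}^{(3)}\mathcal R=2\varepsilon,\qquad F\,{}^{(3)}G_{ij}-\nabla_i\nabla_jF+h_{ij}\Delta F=FP\,h_{ij},\qquad P=\rho\frac{d\varepsilon}{d\rho}-\varepsilon=\varepsilon^2, \tag{2.6}
$$
where the derivatives are those of $h_{ij}$.

These are the static Einstein equations with lapse $F$ for a perfect fluid with $P=\varepsilon^2$, which is Tooper's polytrope of index one. The existence of a disformally related Einstein frame was noted in [5]; equations (2.4)–(2.6) give it explicitly for all static configurations. Test particles still move in the metric with lapse $N$.

## 3 Compact objects of NMC DM

We use the same ansatz as [5], written as
$$
ds^2=-N^2dt^2+a^2dr^2+r^2d\Omega^2,\qquad a^{-2}=1-\frac mr . \tag{3.1}
$$
By a *body* we mean an asymptotically flat solution with a regular center and a nonzero density $\rho\ge0$ of compact support. The functions $N>0$ and $m<r$ are continuous and piecewise smooth. The density is piecewise smooth and is allowed to jump. The field equations must hold everywhere as distributions, with no additional matter.

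With $w=m/r^3$ and the proper length $d\ell=a\,dr$, equations (2.6) read
$$
m'=r^2\varepsilon,\qquad \frac{rF'}{F}=y\equiv\tfrac12r^2a^2(\varepsilon^2+w),\qquad \partial_\ell(r\,\partial_\ell F)+F\,\partial_\ell^2r=rF\varepsilon^2 . \tag{3.2}
$$

The last equation determines the boundary. Since $\varepsilon=m'/r^2$ is bounded and $\partial_\ell r=1/a$ is Lipschitz, every term but the first is bounded. Hence $F$ is of class $C^1$, and **the density $\rho=1-F/N$ is continuous**. It cannot reach $1$, because $\varepsilon$ is bounded, so $\rho<1$ everywhere.

The configurations of [5] have instead a finite density jump at their boundary. This produces the derivative of a Dirac delta in the term $g^{\mu\nu}\Box T$ of (2.2), which nothing cancels in the angular components. In [5] the jump is interpreted as a sharp switching off of the interaction, but the action (2.1) contains no such mechanism. Similar continuity conditions are known in $f(\mathcal R)$ gravity [18] and for fluids coupled to the Ricci scalar [8].

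Where $\rho>0$, equations (3.2) are equivalent to the first two together with $P'=-(\varepsilon+P)F'/F$. Therefore
$$
m'=r^2\varepsilon,\qquad r\varepsilon'=-\tfrac12(1+\varepsilon)\,y,\qquad F\propto(1+\varepsilon)^{-2},\qquad N\propto(1+\varepsilon)^{-1}, \tag{3.3}
$$
which agrees with the interior system of [5] for $\hat M=4\pi m$. The density decreases wherever it is positive, so its support is a ball, whose radius we call $R$.

For each $\varepsilon_0=\rho_0/(1-\rho_0)>0$ the system (3.3) has a unique regular solution near the center, depending smoothly on $\varepsilon_0$. This is the standard local result for the Tolman–Oppenheimer–Volkoff equations [19]. We now follow this solution outward.

### 3.1 Bounds on the interior

The estimates below hold for $r>0$, as long as $\varepsilon>0$ and $m<r$. Define
$$
Y=(1+\varepsilon)y,\qquad D=3w-\varepsilon,\qquad \chi=\frac YD,\qquad \tau=1+3\varepsilon,\qquad S=\frac{r^2a^2}{2}=\frac{y}{\varepsilon^2+w}. \tag{3.4}
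$$
We have $D>0$ because $3w$ is the mean of a decreasing density. Expanding at the center gives $y\to0$ and $\chi\to10$. From $1+2y=a^2(1+r^2\varepsilon^2)$, $ra'/a=S\varepsilon(1+\varepsilon)-y$ and $rw'=-D$ we obtain
$$
\frac{ry'}{y}=\Psi-1-2y,\qquad rD'=\frac Y2-3D,\qquad \frac{r\chi'}{\chi}=\Psi+2-\frac{5y}{2}-\frac\chi2, \tag{3.5}
$$
where
$$
\Psi=\frac{\varepsilon(\tau+Y)}{\varepsilon^2+w}=3+\frac{3(\varepsilon\chi-1)\,Y}{\varepsilon\chi\tau+Y}. \tag{3.6}
$$
At fixed $\varepsilon$ and $y$, the function $\Psi$ increases with $\chi$; we write $\Psi_k$ for its value at $\chi=k$. Each bound is proved by checking that the solution cannot cross the corresponding barrier.

*Upper bound on $\chi$.* We have $\partial_y\Psi_{10}\le3/2$. This is immediate for $\varepsilon\le1/10$, and otherwise follows from $5\varepsilon^2-4\varepsilon+1>0$. Hence $\Psi_{10}\le3+3y/2$, and $r\chi'/\chi\le-y<0$ at $\chi=10$. Near the center $\partial_\chi\Psi=O(y)$, so there $\chi'<0$ also for $\chi>10$, and $\chi$ cannot rise from its initial value. Thus
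$$
\chi<10,\qquad \Psi<\Psi_{10}\le3+\tfrac32y,\qquad w>\frac\varepsilon3+\frac y{30}. \tag{3.7}
$$

*Upper bound on $y$.* At $y=5/2$ one finds $\Psi_{10}-1-2y=-6(\varepsilon-1)^2/(12\varepsilon^2+5\varepsilon+1)\le0$. Therefore
$$
y<\tfrac52 . \tag{3.8}
$$

*Lower bound on $\chi$.* The ratio $z=y/\chi=D/(1+\varepsilon)$ vanishes at the center and obeys
$$
rz'=\tfrac12y(1+z)-3z . \tag{3.9}
$$
By (3.8) this is negative at $z=5/7$, so $y<5\chi/7$. If $\varepsilon\ge1/2$ and $\chi=2$, then $\Psi\ge3$ and $r\chi'/\chi>4-25/7>0$. If $\varepsilon\le1/2$ and $\chi=1+2\varepsilon$, then $\Psi\ge3\varepsilon\chi$ and
$$
r(\chi-2\varepsilon)'=\chi\big(\Psi+\tfrac32-\varepsilon\big)-y\big(\tfrac32+4\varepsilon\big)>\chi\big(6\varepsilon^2-\tfrac67\varepsilon+\tfrac37\big)>0 .
$$
It follows that
$$
\chi>\min(2,\,1+2\varepsilon). \tag{3.10}
$$

*A monotone combination.* We have $r(y+3\varepsilon)'/y=\Psi-1-2y-\frac32(1+\varepsilon)$, which is negative for $\varepsilon\ge1/3$ by (3.7). For $\varepsilon\le1/3$, replace $\Psi$ by $\Psi_{10}$. The resulting expression decreases with $y$, and at $y=1-3\varepsilon$ it equals
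$$
-\frac{3(1-\varepsilon)(1-3\varepsilon)(3-7\varepsilon)}{2(1+8\varepsilon+27\varepsilon^2)}\le0 .
$$
Hence
$$
(y+3\varepsilon)'<0\quad\text{wherever}\quad y+3\varepsilon\ge1 . \tag{3.11}
$$

### 3.2 Properties of the solutions

By (3.8), $a^2\le1+2y<6$. No horizon forms, and the solution continues as long as $\varepsilon>0$.

Suppose that $\varepsilon>0$ on $[0,2\pi)$, and let $H(r)=\int_r^{2\pi}m(s)\,ds/4s^2$. Since $-\varepsilon'>m/4r^2$, we have $H<\varepsilon$, and so
$$
(rH)''+\tfrac14rH=\tfrac14r(H-\varepsilon)<0 .
$$
But $rH$ vanishes at $0$ and $2\pi$, so the left side integrates to zero against $\sin(r/2)$. This is a contradiction. Thus $\varepsilon$ has a first zero $R<2\pi$, which is simple by (3.3).

Outside $R$ we set $F=N=\sqrt{1-m(R)/r}$, and normalize the interior lapse by continuity. As $y$ is continuous, $F$ is $C^1$ and (3.2) holds everywhere. We conclude that **there is exactly one body for each $0<\rho_0<1$, and there are no others**. Its mass is $M=c^2L\,m(R)/2G$, and in physical units
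$$
R<2\pi L,\qquad \frac{2GM}{c^2R}<\frac56 . \tag{3.12}
$$
The first bound is sharp: as $\rho_0\to0$, the profile $\varepsilon/\varepsilon_0$ tends to $\sin(r/2)/(r/2)$.

The physical lapse has a corner at the surface, since $rN'/N$ equals $y/2$ inside and $y$ outside. This corner was one reason for discarding the zero-density boundary in [5]. It is in fact required by the field equations, because the associated surface term in the Einstein tensor balances the one in $\Box T$. All products in (2.2) are well defined, as $N$ and $\rho$ are Lipschitz.

The same reasoning excludes the opposite sign of the coupling, for which [5] found only singular solutions numerically. In that case $F=N(1+\rho)$, $\varepsilon=\rho/(1+\rho)$ and $P=-\varepsilon^2$. The density is again continuous, but $\varepsilon'=(1-\varepsilon)F'/2F$ would be positive just inside the outer boundary. No body can therefore exist.

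## 4 Light rings of NMC-UCOs

Photons move in the effective potential $N^2/r^2$. An interior light ring is thus a radius where $y=2$. Outside the body $y$ decreases, so a light ring at $r\ge R$, including one at the corner of the potential, requires $y(R)\ge1$.

There are no interior light rings for $\varepsilon_0\le3/2$, that is $\rho_0\le3/5$. Indeed, (3.7) gives $-dy/d\varepsilon<(4-y)/(1+\varepsilon)$, and hence for $\varepsilon\ge1/3$
$$
y\le4\Big(1-\frac{1+\varepsilon}{1+\varepsilon_0}\Big)\le\frac{28}{15}<2 .
$$
For $\varepsilon\le1/3$ the value $y=2$ cannot be reached, because there $\Psi_{10}-5=(15\varepsilon-5)/(15\varepsilon^2+6\varepsilon+1)\le0$.

Now let $\varepsilon_0\ge19$, that is $\rho_0\ge0.95$, and suppose that $y\le2$ throughout the region $\varepsilon>5/3$. Set $X=1+\varepsilon$. In this region $\Psi_4$ is concave in $y$ and equals $3$ at $y=0$, while at $y=2$
$$
\Psi_4=5+\frac{3X-8}{6X^2-9X+4}\ge5+s,\qquad s\equiv\frac{(3X-8)(2X+3)}{12X^3}>0 .
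$$
Thus $\Psi_4\ge3+y+sy/2$. By (3.5), $\chi'>0$ at $\chi=4$, so $\chi>4$ and $\Psi>\Psi_4$. The quantity $Z=(2-y)/X^2\ge0$ then satisfies
$$
\frac{dZ}{dX}+\frac sX\,Z\ge\frac{2s}{X^3}. \tag{4.1}
$$
We integrate from $X=8/3$ to the center, where $Z\le1/200$. Since $\int_{8/3}^\infty s\,dX/X=57/512$, we obtain
$$
\frac{e^{57/512}}{200}\ge\int_{8/3}^{20}\frac{2s}{X^3}\,dX=\Big[-\frac1{3X^3}+\frac7{24X^4}+\frac4{5X^5}\Big]_{8/3}^{20}.
$$
The left side is below $0.0056$ and the right side is above $0.0058$, a contradiction.

Hence $y>2$ somewhere, and the photon potential increases there. As it decreases near the center and at infinity, it has a minimum and a maximum. **Every solution with $\rho_0\ge0.95$ has at least two light rings.** This condition is sufficient but not sharp: the interiors of [5] are the cores of our solutions, so the rings found there numerically for $\rho_0\gtrsim0.85$ carry over.

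## 5 Radial stability of the solutions

We now let the functions in (3.1) depend on time. By rest mass conservation there is a function $n(t,r)$ with $J^t=n'\sin\theta$ and $J^r=-\dot n\sin\theta$, vanishing at the center. The fluid velocity is $v=-a\dot n/(Nn')$, and $\rho=\bar\rho\sqrt{1-v^2}$ with $\bar\rho=n'/(ar^2)$. Up to a boundary term, $I=4\pi\int\mathcal L\,dt\,dr$ with
$$
\mathcal L=Na\Big[m'-r^2\rho\Big(1+\frac{G_{00}+2vG_{01}+v^2G_{11}}{1-v^2}\Big)\Big], \tag{5.1}
$$
where the orthonormal components of the Einstein tensor are
$$
G_{00}=\frac{m'}{r^2},\qquad G_{01}=\frac{a\dot m}{Nr^2},\qquad G_{11}=-w+\frac{2N'}{ra^2N}.
$$
Varying $N$, $m$ and $n$ gives the $tt$ and $rr$ field equations and the Euler equation. The Bianchi identity then implies the $tr$ equation, by regularity at the center, and finally the angular ones.

Define $F$ and $\varepsilon$ by (2.4) with $\bar\rho$ in place of $\rho$. On the background $G_{00}=\varepsilon$ and $G_{11}=(\varepsilon^2-w)/2$. To second order in the perturbations,
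$$
\mathcal L=Fa\,(m'-r^2\varepsilon)+\tfrac12\alpha\,\dot n^2+\beta\,\dot n\dot m,\qquad
\alpha=\frac{a(1-\varepsilon-\varepsilon^2+w)}{Nr^2\rho},\quad \beta=\frac{2a^2}{Nr^2}. \tag{5.2}
$$
With $y$ still denoting $\frac12r^2a^2(\varepsilon^2+w)$, the equations of motion are, to first order,
$$
m'=r^2\varepsilon,\qquad \frac{F'}F=\frac yr-\frac{\beta\ddot n}{Fa},\qquad \big[F(1+\varepsilon)^2\big]'=\alpha\ddot n+\beta\ddot m . \tag{5.3}
$$

Let $f=\delta m$. The first equation linearizes to $\delta n'=[af/(1+\varepsilon)^2]'$, so $\delta n=af/(1+\varepsilon)^2$. Eliminating $F'/F$ from the other two gives
$$
r^2\varepsilon'+\tfrac12r(1+\varepsilon)y=\frac{r^2}{2N}\Big[\frac{\alpha a}{(1+\varepsilon)^2}+2\beta\Big]\ddot f .
$$
Linearizing the left side with $\varepsilon=m'/r^2$, we find the pulsation equation
$$
W\ddot f=\mathcal Hf\equiv\frac{(pf')'}{p}+qf,\qquad p=\frac{a}{r^2(1+\varepsilon)^3},\qquad q=\tfrac14a^2(1+\varepsilon)(1+2y), \tag{5.4}
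$$
with
$$
W=\frac{a^2}{N^2c_r^2},\qquad c_r^2=\frac{2\varepsilon(1+\varepsilon)}{1+3\varepsilon(1+\varepsilon)+w}. \tag{5.5}
$$
Here $c_r$ is the local speed of radial waves. It satisfies $0<c_r^2<2/3$ at every density, although the equivalent polytrope becomes acausal for $\varepsilon>1/2$.

### 5.1 Stability criteria

At the center the solutions of (5.4) with time dependence $e^{i\omega t}$ behave as $r^3$ or as a constant. At the surface they behave as $R-r$ or as a constant. Finiteness of the kinetic norm $\int pWf^2dr$ selects the first behavior at both ends. The displacement $-\delta n/n'$ is then finite, the density vanishes on the displaced surface, and the total mass is unchanged.

By Hardy's inequality, $\int pf'^2dr$ controls $\int pf^2[r^{-2}+(R-r)^{-2}]\,dr$. As $W=O(1/(R-r))$ and $q$ is bounded, the spectrum is discrete and bounded below, and the fundamental mode $f_1$ is positive. We call a solution stable if $\omega_1^2>0$ and unstable if $\omega_1^2<0$.

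The number of growing modes is the number of negative directions of $\int p(f'^2-qf^2)\,dr$, and does not depend on $W$. The polytrope in General Relativity has the same first term in (5.2), with $\beta=0$ and a positive $\alpha$, so it obeys (5.4) with a different positive weight. **Each NMC body thus has exactly as many growing radial modes as its equivalent polytrope.** Moreover, the regular solution of $\mathcal Hf=0$ is $\partial m/\partial\varepsilon_0$, and $m'(R)=0$. A zero mode therefore occurs precisely when $dM/d\rho_0=0$, as in the usual turning point principle [16].

To find the sign of $\omega_1^2$ we use Barta's comparison argument [20]. Let $g$ be positive on $(0,R)$, with the same endpoint behavior as the modes. Then
$$
\int_0^R pf_1\,\mathcal Hg\,dr=-\omega_1^2\int_0^R pWf_1\,g\,dr .
$$
So $\mathcal Hg<0$ on $(0,R)$ implies stability, and $\mathcal Hg>0$ implies instability. In terms of $\eta=rg'/g$,
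$$
\frac{r^2\mathcal Hg}{g}=r\eta'+\eta\big(\eta-3+\tfrac12y\big)+S(1+\varepsilon)\big(\varepsilon\eta+y+\tfrac12\big). \tag{5.6}
$$

We need two choices. The first is $g=r^3\varepsilon(1+\varepsilon)^{2\kappa-1}$, which for $\kappa=1/2$ corresponds to a trial displacement used for polytropes since [12]. It has $\eta=3-\kappa y-y/2\varepsilon$, and (3.5) gives
$$
\frac{r^2\mathcal Hg}{g}=\frac S\varepsilon\,(\varepsilon^2A+wB), \tag{5.7}
$$
$$
\begin{aligned}
A&=\big(\tfrac92-5\kappa\big)\varepsilon+1-\kappa+\big(\kappa-\tfrac12\big)(\kappa\varepsilon-1)\,y,\\
B&=\big(\tfrac32-2\kappa\big)\varepsilon-1+\big[\kappa\big(\kappa+\tfrac32\big)\varepsilon+\kappa+\tfrac12\big]y .
\end{aligned}
$$
The second is $g=m\rho$. It has $\eta=\varepsilon/w-y/2\varepsilon$, and
$$
\frac{r^2\mathcal Hg}{g}=\frac S2\,Q,\qquad Q=(4+y)\frac w\varepsilon+(2+y)\varepsilon-3+\frac{\varepsilon^2(2\varepsilon-1)}{w}. \tag{5.8}
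$$

### 5.2 The stable branch

Let $\rho_0\le1/4$, that is $\varepsilon_0\le1/3$. By (3.11), $y\le1-3\varepsilon$ everywhere.

For $\varepsilon\le1/9$ this improves to $y\le\frac56-\frac32\varepsilon$. The inequality holds at $\varepsilon=1/9$, or at the center if $\varepsilon_0\le1/9$. On the line $y=\frac56-\frac32\varepsilon$,
$$
r\big(y+\tfrac32\varepsilon\big)'=y\big(\Psi-\tfrac{41}{12}+\tfrac94\varepsilon\big)\le y\big(\Psi-\tfrac{19}6\big)<0 .
$$
The last step uses $\Psi_{10}\le3$ for $\varepsilon\le1/10$. For $1/10\le\varepsilon\le1/9$ we have $Y<1<10\varepsilon\tau$, and hence $\Psi_{10}<3+\frac16$.

Take $\kappa=2/3$ in (5.7), so that
$$
18A=21\varepsilon+6-(3-2\varepsilon)y,\qquad 18B=3\varepsilon-18+(26\varepsilon+21)y .
$$
The function $E=18\big[\varepsilon^2A+(\frac\varepsilon3+\frac y{30})B\big]$ is convex in $y$, and $B$ increases with $y$. Both are therefore negative in the allowed region, given the following checks on its edges.

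- On $y=0$, $E=\varepsilon(21\varepsilon^2+7\varepsilon-6)<0$.
- On $y=1-3\varepsilon$ with $\frac19\le\varepsilon\le\frac13$, we have $18B=3-34\varepsilon-78\varepsilon^2<0$ and $30E=3-13\varepsilon-226\varepsilon^2+414\varepsilon^3-180\varepsilon^4$. This polynomial decreases on the interval and is negative at $1/9$.
- On $y=\frac56-\frac32\varepsilon$ with $\varepsilon\le\frac19$, we have $18B=-\frac12-\frac{41}6\varepsilon-39\varepsilon^2<-15\varepsilon$, together with $18A<7$ and $\frac\varepsilon3+\frac y{30}\ge\frac8{15}\varepsilon$. Thus $E<-\varepsilon^2$.

Since $B<0$, (3.7) gives $18(\varepsilon^2A+wB)<E<0$. **All solutions with $\rho_0\le1/4$ are radially stable.**

### 5.3 Instability at high density

Let $\rho_0\ge3/5$, that is $\varepsilon_0\ge3/2$. We show that $Q>0$ throughout the body.

*The region $\varepsilon\ge1/2$.* While $y\le1$ we have $9\varepsilon-3\ge Y$, which is equivalent to $\Psi_6\ge3+y$. At $\chi=6$ this gives $r\chi'/\chi\ge2-\frac32y>0$. Until $y$ first reaches $1$, therefore, $\chi>6$ and $ry'/y\ge2-y$. Afterwards $y$ cannot fall below $1$ in this region, since $\Psi>3$ by (3.10). Integrating,
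$$
y\ge\min\Big\{1,\;2-2\Big(\frac{1+\varepsilon}{1+\varepsilon_0}\Big)^2\Big\}. \tag{5.9}
$$
From $w>\varepsilon/3$ we get $Q>2\varepsilon-\frac53+y(\varepsilon+\frac13)$. This is positive for $\varepsilon\ge5/6$. It is also positive for $1/2\le\varepsilon\le5/6$, where (5.9) gives $y>4/5$.

*The values at $\varepsilon=1/2$.* For $1/2\le\varepsilon\le3/4$, (5.9) gives $y\ge1$. By (3.9), $(\frac15-z)(1+\varepsilon)^{-5}$ then does not increase outward. As $z>1/10$ at $\varepsilon=3/4$ and $(6/7)^5<1/2$, we have $z>3/20$ at $\varepsilon=1/2$. At that point $Y\ge3/2$ and $D>2/9$.

*The region $\varepsilon\le1/2$.* We claim that
$$
Y\ge\varepsilon(5-4\varepsilon),\qquad D\ge\frac{2\varepsilon}{1+7\varepsilon}. \tag{5.10}
$$
Both hold at $\varepsilon=1/2$. Since $\varepsilon$ decreases outward, it suffices that at a point of contact the $\varepsilon$-derivative of each barrier exceed that of the solution.

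For the first, $dY/d\varepsilon=2+5y-2\Psi$. On the barrier, (3.10) gives $\Psi>3(1+2\varepsilon)(1+8\varepsilon-4\varepsilon^2)/(6+\varepsilon+6\varepsilon^2)$, so
$$
5-8\varepsilon-\frac{dY}{d\varepsilon}>\frac{3(1-2\varepsilon)(8-21\varepsilon+22\varepsilon^2-4\varepsilon^3)}{(1+\varepsilon)(6+\varepsilon+6\varepsilon^2)}\ge0 .
$$
For the second, $dD/d\varepsilon=6D/Y-1$, and the bound on $Y$ gives
$$
\frac2{(1+7\varepsilon)^2}-\frac{dD}{d\varepsilon}\ge\frac{3-26\varepsilon+189\varepsilon^2-196\varepsilon^3}{(5-4\varepsilon)(1+7\varepsilon)^2}>0 .
$$
These two cubics, and the one below, are positive: using $\varepsilon^3\le\varepsilon^2/2$ bounds each from below by a quadratic with negative discriminant.

By (5.10), $w/\varepsilon\ge x\equiv(3+7\varepsilon)/[3(1+7\varepsilon)]$, and in this region $Q$ increases with $w$. We also have $(1-2\varepsilon)/x\le\frac65$ and $x+\varepsilon\ge\frac35(1+\varepsilon)$, which reduce to $70\varepsilon^2-11\varepsilon+1\ge0$ and $21\varepsilon^2-11\varepsilon+3\ge0$. Therefore
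$$
Q\ge4x-3+\tfrac45\varepsilon+\tfrac35Y\ge\frac{15-118\varepsilon+363\varepsilon^2-252\varepsilon^3}{15(1+7\varepsilon)}>0 .
$$
**All solutions with $\rho_0\ge3/5$ are unstable.**

### 5.4 Instability of the NMC-UCOs

By section 4, an interior light ring requires $\rho_0>3/5$, and hence implies instability. It remains to treat the case $y(R)\ge1$, for any central density.

We follow the solution inward. Where $\varepsilon\le1/10$ and $y\ge1$,
$$
\frac{dy}{d\varepsilon}>\frac{2(3-\Psi_{10})}{1+\varepsilon}\ge\frac{6(1-10\varepsilon)}{1+14\varepsilon}.
$$
So $y$ grows inward, and the value $\varepsilon=1/10$ is reached before the center. There
$$
y>1+\tfrac{36}{49}\ln\tfrac{12}5-\tfrac37>\tfrac65 .
$$
By (3.11), $y\ge\frac32-3\varepsilon$ at all smaller radii.

Take $\kappa=1/2$ in (5.7), so that $A=2\varepsilon+\frac12$ and $B=Y-1+\varepsilon/2$. Only the points with $B<0$ need checking. They have $\varepsilon>1/10$, and (3.10) gives $3w<\varepsilon+Y<1+\varepsilon/2$.

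- For $\varepsilon\le1/3$, the bound on $y$ gives $-B\le3\varepsilon^2+\varepsilon-\frac12\le\frac32\varepsilon^2$. Hence $-wB<\frac12\varepsilon^2(1+\varepsilon/2)<\varepsilon^2A$.
- For $\varepsilon\ge1/3$,
$$
-wB<\tfrac13(\varepsilon+Y)\big(1-\tfrac\varepsilon2-Y\big)\le\tfrac1{12}\big(1+\tfrac\varepsilon2\big)^2\le\tfrac{49}{48}\varepsilon^2<\varepsilon^2A .
$$

Thus $\mathcal Hg>0$ everywhere. **Every solution with a light ring has an exponentially growing radial mode.**

## 6 Discussion and conclusions

We have shown that a dust coupled to the Einstein tensor forms one regular, horizonless body for every central density below $\rho_c$. These bodies satisfy the field equations everywhere, their surface included, and the densest ones are ultra-compact.

The stability analysis changes the physical picture of [5]. The range $\rho_0\le\rho_c/4$, excluded there, is radially stable. All configurations with light rings are unstable, including the completion of the $\rho_0=0.95\,\rho_c$ example used there to illustrate the pseudo-shadow. Lensing signatures that rely on light rings therefore cannot belong to stable, static, spherical objects in this theory.

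The criterion of section 5.1 locates the end of the stable branch from published data. Tooper's relativistic parameter is $\sigma=\varepsilon_0$. In terms of his dimensionless radius $\xi_1$ and mass $v(\xi_1)$, we have $R=2\xi_1L$ and $GM/c^2=4\sigma v(\xi_1)L$. Table A1 of [13] places the first mass maximum at $\sigma\simeq0.42$, with $\xi_1\simeq1.888$ and $\sigma v(\xi_1)\simeq0.250$. This gives
$$
\rho_0\simeq0.30\,\rho_c,\qquad M_{\max}\simeq1.00\,\frac{c^2L}{G},\qquad R\simeq3.8\,\frac{GM_{\max}}{c^2}. \tag{6.1}
$$
For $L=10^{10}\,$cm the maximum mass is about $7\times10^4M_\odot$. These values rest on the numerical work of [13]; none of our proofs uses them. The stable branch extends to arbitrarily low central density, so equilibrium does not require densities of order $\rho_c$, which was the main caveat raised in [5].

Two limitations remain. Our explicit estimates do not fix the sign of $\omega_1^2$ for $1/4<\rho_0/\rho_c<3/5$. In that interval we have the exact equivalence with the polytrope and the exclusion of stable solutions with light rings, while the cited table reaches $\rho_0=\rho_c/3$. Second, stability has been proved only against linear radial perturbations. Non-radial and vortical modes, and the end state of the instability, require a separate analysis.

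## References

[1] Planck Collaboration, Astron. Astrophys. 641 (2020) A6.

[2] D. Bettoni, S. Liberati and L. Sindoni, JCAP 11 (2011) 007.

[3] D. Bettoni and S. Liberati, *Dynamics of non-minimally coupled perfect fluids*, JCAP 08 (2015) 023.

[4] G. Gandolfi, A. Lapi and S. Liberati, Astrophys. J. 910 (2021) 76.

[5] F. Benetti, A. Lapi, S. Silveravalle and S. Liberati, *Ultra-compact objects of non-minimally coupled dark matter*, JCAP 03 (2025) 029, arXiv:2412.07533.

[6] S. Silveravalle, A. Lapi, F. Benetti and S. Liberati, *Cosmology with a non-minimally coupled dark matter fluid*, I and II, arXiv:2507.16614 and arXiv:2607.00137.

[7] D. Debnath and K. Bhattacharya, *Spherically symmetric, static solutions in presence of matter-curvature coupling*, arXiv:2508.02156.

[8] D. Debnath, R. Sengupta and K. Bhattacharya, *A potential black hole mimicker from non-minimal coupling*, arXiv:2606.19291.

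[9] P. Pani, V. Cardoso and T. Delsate, *Compact stars in Eddington inspired gravity*, Phys. Rev. Lett. 107 (2011) 031101.

[10] T. Delsate and J. Steinhoff, Phys. Rev. Lett. 109 (2012) 021101.

[11] R. F. Tooper, *General relativistic polytropic fluid spheres*, Astrophys. J. 140 (1964) 434.

[12] S. Chandrasekhar, Astrophys. J. 140 (1964) 417.

[13] A. S. Saad, M. I. Nouh, A. A. Shaker and T. M. Kamel, *Stability analysis of relativistic polytropes*, arXiv:2107.14618.

[14] J. Hladík, C. Posada and Z. Stuchlík, *Radial instability of trapping polytropic spheres*, arXiv:2001.05999.

[15] M. Hadžić, Z. Lin and G. Rein, *Stability and instability of self-gravitating relativistic matter distributions*, arXiv:1810.00809.

[16] M. Hadžić and Z. Lin, *Turning point principle for relativistic stars*, arXiv:2006.09749.

[17] J. D. Brown, *Action functionals for relativistic perfect fluids*, Class. Quantum Grav. 10 (1993) 1579.

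[18] J. M. M. Senovilla, *Junction conditions for F(R)-gravity and their consequences*, arXiv:1303.1408.

[19] A. D. Rendall and B. G. Schmidt, Class. Quantum Grav. 8 (1991) 985.

[20] J. Barta, C. R. Acad. Sci. Paris 204 (1937) 472.
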